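\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gya}{Gy\'arf\'as}
\newcommand{\NK}[1]{\widehat{(K_{#1},-)}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\cl}{cl}

\title{The \Gya--Sumner problem for signed graphs:\\ two cliques and a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set of signed graphs is a GS set if excluding its members as induced subgraphs, up to switching, bounds the balanced chromatic number. Aubian et al.\ observed that a GS set must contain a negative clique, the positive completion of a forest, and a forest. We determine exactly which triples of this form are GS sets. In particular, any negative clique, the positive completion of any matching and any linear forest form a GS set. The case of the negative $K_4$ is a conjecture of Aubian et al. Once the negative clique has five vertices, the matching is best possible for every nontrivial linear forest except the edgeless ones, $P_3$, $K_2+K_1$, $P_3+K_1$ and $P_4$. We give the exact answer for each of these as well. The main tool is a local-to-global theorem for signed graphs with no long induced path.
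\end{abstract}

\section{Introduction}

Which finite sets of forbidden induced subgraphs bound the chromatic number? Such a set must contain a complete graph. It must also contain a forest, by a theorem of Erd\H{o}s \cite{Erdos}.

\begin{theorem}\label{thm:girth}
For all $g$ and $r$ there is a graph with girth at least $g$ and chromatic number at least $r$.
\end{theorem}

\Gya{} \cite{Gya} and Sumner \cite{Sumner} conjectured that these two members suffice. Hodor, Illingworth, Micek and Steiner \cite{HIMS} have recently given a proof, formalized in Lean (see also \cite{CL}).

\begin{theorem}\label{thm:GS}
For every forest $F$ and every $t$, the graphs with no induced $F$ and no $K_t$ have bounded chromatic number.
\end{theorem}

Aubian, Ibiapina, Kuffner, Naserasr, Pujol, Robin and Zhou \cite{A} asked the same question for signed graphs, where three kinds of members are needed instead of two. We decide when one member of each kind is enough.

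\subsection{Definitions and Notations}

Graphs are finite and simple. We write $P_k$ for the path on $k$ vertices, $G+H$ for disjoint union, and $mG$ for $m$ disjoint copies of $G$. A forest is \emph{linear} if its components are paths. A graph is \emph{$F$-free} if it has no induced copy of $F$. Two disjoint vertex sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.

A \emph{signed graph} $\hG$ is a graph $G$ with each edge marked positive or negative. Its spanning subgraph of negative edges is $\hG^-$. Unless stated otherwise, neighborhoods, cliques, connectivity and $F$-freeness refer to $G$. \emph{Switching} at a set $U$ changes the signs of the edges with exactly one end in $U$. We write $\simeq$ for isomorphism up to switching. A signed graph is \emph{balanced} if it can be switched to have no negative edge. The \emph{balanced chromatic number} $\chi_b(\hG)$ is the least number of sets that induce balanced subgraphs and cover $V(G)$.

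For $X\subseteq V(G)$ put $\mu(X)=\chi(\hG^-[X])$, and write $\mu(\hG)=\mu(V(G))$. The function $\mu$ is monotone and subadditive. If no negative edge joins two of the sets $X_i$, and they are disjoint, then $\mu(\bigcup X_i)=\max\mu(X_i)$. By \cite{Zas},
\[
\chi_b(\hG)\le\mu(\hG)\le 2\chi_b(\hG),
\]
so we may work with $\mu$ and a fixed signature.

The all-negative complete graph, taken up to switching, is $\NK{t}$. The \emph{positive completion} $PC(J)$ of a graph $J$ is the signed complete graph whose negative subgraph is $J$. A clique $Q$ of $\hG$ has \emph{type} $J$ if $\hG^-[Q]$ is isomorphic to $J$; no switching is allowed here.

\begin{definition}[\cite{A}]
A finite set $\mathcal F$ of signed graphs is a \emph{GS set} if $\chi_b$ is bounded on the signed graphs that have no induced subgraph switching equivalent to a member of $\mathcal F$.
\end{definition}

All signatures of a forest are equivalent, so we do not specify them.

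\section{Signed \Gya--Sumner sets of order 3}

A GS set contains some $\NK{t}$, some $PC(T)$ with $T$ a forest, and some forest $F$ \cite{A}. For $t\le4$ the first two can coincide, because $\NK3\simeq PC(K_2+K_1)$ and $\NK4\simeq PC(2K_2)$. The results of \cite{A} concern this situation.

\begin{theorem}[\cite{A}]\label{thm:old}
The set $\{\NK3,K_{1,3}\}$ is not a GS set. If $F$ is a linear forest, then $\{\NK3,F\}$ is a GS set, and so is $\{\NK4,F\}$ provided that no component of $F$ has more than four vertices.
\end{theorem}

It is conjectured in \cite{A} that the last proviso is unnecessary, and GS sets with three simple members are left to future work. The following is our main result. The cases $t\le2$ and $F\in\{K_1,K_2\}$ are omitted because they forbid all edges.

\begin{theorem}\label{thm:main}
Let $t\ge3$, let $\hH$ be a signed complete graph, and let $F$ be a forest other than $K_1$ and $K_2$. Then $\{\NK t,\hH,F\}$ is a GS set if and only if one of the following holds:
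\begin{enumerate}[(i)]
\item $\hH$ is balanced;
\item $F$ is linear and $t\le4$;
\item $F$ is linear and $\hH\simeq PC(T)$ for a forest $T$ that Table~\ref{tab} allows for $F$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
 & The linear forest $F$ & The allowed forests $T$\\ \hline
1 & $2K_1$ or $P_3$ & all forests\\
2 & $sK_1$ with $s\ge3$ & star forests\\
3 & $K_2+K_1$ & linear forests\\
4 & $P_3+K_1$ & forests whose components have at most three vertices\\
5 & $P_4$ & linear forests with no induced $P_7$ or $P_6+K_2$\\
6 & any other & forests whose components have at most two vertices\\ \hline
\end{tabular}
\caption{The GS sets $\{\NK t,PC(T),F\}$ with $t\ge5$ and $F$ linear.}\label{tab}
\end{table}

Row 6 consists exactly of the linear forests with an induced $2K_2$ or $K_2+2K_1$. Indeed, a linear forest with neither is edgeless or is one of $K_2$, $K_2+K_1$, $P_3$, $P_3+K_1$, $P_4$. In particular, row 6 contains every path on at least five vertices.

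Theorem~\ref{thm:GS} is used only for the sufficiency of (i) and of row 1. Case (ii) and row 6 come from the following local-to-global theorem.

\begin{theorem}\label{thm:local}
Let $k\ge3$ and $c\ge1$. Let $\hG$ be a $P_k$-free signed graph in which $\mu(N(u)\cap N(v))\le c$ for every negative edge $uv$. Then $\mu(\hG)\le 4^{k-2}(k-2)!\,c$.
\end{theorem}

Its proof is an induction on the length of the induced paths that enter a connected set. This idea comes from Nguyen's splittable graphs \cite{Nguyen} and from Zhou, Huang and Zhou \cite{ZHZ}, who also make overlapping sets anticomplete and recurse on them. Those papers measure a set by its size or its clique number, whereas here the measure is the chromatic number of an arbitrary subgraph. Row 3 is essentially the rainbow path theorem of Scott and Seymour \cite{SS}. The closest earlier result to row 5 is that $P_5$-free graphs of bounded clique number can be colored on-line with boundedly many colors \cite{GL91}.

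\section{Sequences of unbounded balanced chromatic number}\label{sec:ex}

In each construction of this section $\hG^-$ is triangle-free. Every switching of $(K_5,-)$ has a triangle of negative edges, so none of these signed graphs contains $\NK5$.

\subsection{Partial completions of graphs of large girth}

\begin{proposition}\label{prop:dist}
There are signed graphs with $\hG^-$ triangle-free and $\mu(\hG)$ arbitrarily large of each of the following kinds:
\begin{enumerate}[(a)]
\item $G$ is $3K_1$-free, and the type of every clique is a star forest;
\item $G$ is $2K_2$-free and $(K_2+2K_1)$-free, and the type of every clique has maximum degree at most $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a graph $R$ with girth at least $10$ and large chromatic number.

For (a), delete from $PC(R)$ the edges whose ends are at distance $3$ in $R$. Three pairwise nonadjacent vertices would give a closed walk of length $9$ in $R$, and hence a short odd cycle. A clique contains no four-vertex path of $R$, so its type is a star forest.

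For (b), delete instead the edges whose ends are at distance $2$ in $R$. Then no clique contains a three-vertex path of $R$. An induced $2K_2$ or $K_2+2K_1$ would have four vertices $a,b,c,d$ with $ac$ an edge and $ab,bc,cd,da$ non-edges. The four corresponding two-edge paths of $R$ form a tree. In this tree $a$ and $c$ are at distance $2$ or $4$. Distance $2$ is impossible because $ac$ was not deleted. Distance $4$ would make both $b$ and $d$ the midpoint of the path from $a$ to $c$.
\end{proof}

\subsection{Multipartite shift graphs}

The next example is the standard obstruction to rainbow claws \cite{KT}.

\begin{proposition}\label{prop:shift}
There are $(K_2+K_1)$-free signed graphs with $\mu$ arbitrarily large in which the type of every clique is a linear forest.
\end{proposition}

\begin{proof}
The vertices are the triples $(a,b,c)$ with $1\le a<b<c\le n$. Two triples are adjacent if their middle entries differ, so $G$ is complete multipartite. The negative edges are those of the form $(a,b,c)(b,c,d)$. They form a shift graph, whose chromatic number tends to infinity with $n$ \cite{EH}. Order a clique by middle entries. In it, $(a,b,c)$ has at most one earlier negative neighbor, with middle entry $a$, and at most one later one, with middle entry $c$.
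\end{proof}

\subsection{Trees of on-line presentations}

The following construction encodes the on-line coloring lower bound of \Gya{} and Lehel \cite{GL88}; see also \cite{MW}.

\begin{proposition}\label{prop:online}
There are $P_4$-free signed graphs with $\mu$ arbitrarily large in which the type of every clique is bipartite and $P_6$-free.
\end{proposition}

\begin{proof}
The vertices of $\hG$ are the bipartite $P_6$-free graphs on the vertex sets $[i]=\{1,\dots,i\}$ with $1\le i\le n$. If $B$ is such a graph on $[i]$ and $h<i$, join $B$ to its restriction $B_{[h]}$. This edge is negative exactly when $hi\in E(B)$. Then $G$ is the ancestor graph of a rooted tree, so it is $P_4$-free. The type of a clique is an induced subgraph of its largest member.

Fix a proper coloring of $\hG^-$, and give the vertex $h$ of $B$ the color of $B_{[h]}$. This colors every $B$ properly, and adding later vertices does not change the earlier colors. We claim that, by adding at most $2^r-1$ vertices anticomplete to the existing ones, we can create $r$ marked vertices of distinct colors in distinct new components. This gives $\mu(\hG)\ge r$ when $n\ge2^r$.

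The case $r=1$ is clear. For $r+1$, run the construction for $r$ twice. If the two sets of marked colors differ, we are done. Otherwise add a vertex $z$ and, in each marked component of the first run, join it to the whole bipartition class of the marked vertex. Then $z$ and the marked vertices of the second run are as required. The graph stays bipartite, and $z$ is adjacent to the whole opposite class of its component. An induced $P_6$ through $z$ would have a vertex at distance three from $z$ along the path, which is therefore impossible.
\end{proof}

\subsection{The effect of switching}

For $U\subseteq V(J)$, let $J^U$ be obtained from the graph $J$ by exchanging edges and non-edges between $U$ and its complement. Switching $PC(J)$ at $U$ gives $PC(J^U)$. A direct check shows that
\begin{equation}\label{eq:P6}
(P_4+K_2)^U\cong P_6\quad\text{if $U$ is a class of a bipartition of $P_4+K_2$.}
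\end{equation}

\begin{lemma}\label{lem:switch}
\begin{enumerate}[(a)]
\item If $S$ is a star forest, $L$ is a linear forest and $PC(S)\simeq PC(L)$, then $PC(S)\simeq PC(T)$ for a forest $T$ whose components have at most three vertices.
\item If $L$ is $P_7$ or $P_6+K_2$, then every $L^U$ has a triangle or an induced $P_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $L=S^U$. We may assume that $S$ has a star with center $z$ and three leaves $x,y,w$, as otherwise we take $T=S$. We may also assume that some vertex $v$ lies outside this star, as otherwise $PC(S)$ is balanced and we take $T$ edgeless. By symmetry $x,y\notin U$.

Suppose $w\in U$. In $L$, the vertex $w$ is then adjacent to $x$ and $y$, and $v$ is adjacent either to $w$ or to both $x$ and $y$. Neither is possible in a linear forest, so $w\notin U$. Hence $x,y,w$ have the same neighbors in $L$, and so they have none. This forces $U=\{z\}$. Every vertex of $L$ is now isolated or in the closed neighborhood of $z$, and we take $T=L$.

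(b) Let $U'$ be the complement of $U$. We may assume that both sets are nonempty. If both are independent in $L$, apply \eqref{eq:P6} to an induced $P_4+K_2$ of $L$. So assume that $U$ contains an edge and that $L^U$ has no triangle. Then, in $L$, every vertex of $U'$ is adjacent to an end of every edge inside $U$. Hence $|U'|\le2$.

Since $L$ has six edges, at least $6-2|U'|$ of them lie inside $U$. If $|U'|=1$, at most two edges can have the property above. If $|U'|=2$, an edge with this property is the middle edge of a four-vertex path joining the two vertices of $U'$, so there is at most one. Both cases are contradictory.
\end{proof}

\section{Negative clique, negative matching and linear forest}

We first prove Theorem~\ref{thm:local}. Throughout the proof, $\mu(N(u)\cap N(v))\le c$ for every negative edge $uv$. The assumption that $G$ is $P_k$-free is needed only at the end. Put
\[
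a_j=4^{j-1}(j-1)!\,c,\qquad\text{so that } a_j\ge c\ge1\text{ and } a_{j+1}=4ja_j .
\]

A \emph{$j$-entry} from a vertex $y\notin X$ into a set $X$ is an induced path $yx_1\cdots x_j$ with all $x_i\in X$. A set $X\subseteq W$ is \emph{$j$-closed in $W$} if no vertex of $W\setminus X$ has a $j$-entry into $X$. Intersections of $j$-closed sets are $j$-closed, and so are unions of pairwise anticomplete $j$-closed sets. If $X'$ is $j$-closed in $X$ and $X$ is $j$-closed in $W$, then $X'$ is $j$-closed in $W$.

\begin{definition}
A \emph{$j$-block} is a pair $(W,Z)$, with $W$ nonempty and connected and $Z\subseteq W$, such that $\mu(X\cap Z)\le a_j$ for every proper subset $X$ of $W$ that is $j$-closed in $W$. Its \emph{weight} is $\mu(Z)$, and it is \emph{heavy} if $\mu(Z)>3a_j$. A vertex $y\notin W$ is \emph{shallow} on the block if it has a neighbor in $W$ but no $(j+1)$-entry into $W$. A set \emph{contains} the block if it contains $W$.
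\end{definition}

\begin{lemma}\label{lem:shallow}
If $y$ is shallow on a $j$-block $(W,Z)$, then $\mu(Z\setminus N(y))\le a_j$. If the block is heavy, then $N(y)\cap Z$ contains a negative edge, and no negative edge joins two shallow vertices.
\end{lemma}

\begin{proof}
A $j$-entry from $W\cap N(y)$ into $W\setminus N(y)$ would extend to a $(j+1)$-entry from $y$. So $W\setminus N(y)$ is a proper $j$-closed subset of $W$, which gives the first statement. If the block is heavy, then $\mu(Z\cap N(y))>2a_j\ge2$. A negative edge between two shallow vertices would give $\mu(Z)\le2a_j+c\le3a_j$.
\end{proof}

In the next two lemmas we fix $j$ and a nonempty connected set $U$. \emph{Closed} means $(j+1)$-closed in $U$, and $\cl(W)$ is the smallest closed set containing $W$.

\begin{lemma}\label{lem:laminar}
Let $(W,Z)$ and $(W',Z')$ be heavy $j$-blocks in $U$ with $W\cap\cl(W')=\emptyset$ and $W'\not\subseteq\cl(W)$. Then $\cl(W)$ and $\cl(W')$ are anticomplete.
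\end{lemma}

\begin{proof}
We use the following fact, whose proof follows that of \cite[Lemma 2.1]{ZHZ}.
\begin{quote}
$(*)$ Let $X$ be closed and $A\subseteq X$. Let $B\subseteq U$ be connected, anticomplete to $A$, and not contained in $X$. If $y\in U$ has a $(j+1)$-entry into $A$, then $y\in X$ and $\{y\}$ is anticomplete to $B$.
\end{quote}
Indeed, $y\in X$ because $X$ is closed, and $y\notin B$ because $y$ has a neighbor in $A$. If $y$ had a neighbor in $B$, take a shortest path in $B\cup\{y\}$ from $B\setminus X$ to $y$ and append the entry. The resulting path is induced, and its first $j+2$ vertices form a $(j+1)$-entry into $X$. This proves $(*)$.

We first show that the disjoint sets $W$ and $W'$ are anticomplete. Let $Y$ be the set of vertices of $W'$ with a neighbor in $W$, and suppose $Y\neq\emptyset$. Every vertex of $W$ with a neighbor in $W'$ is shallow on $(W',Z')$, since it lies outside $\cl(W')$. By Lemma~\ref{lem:shallow}, no negative edge joins two such vertices. By the same lemma, no $y\in Y$ is shallow on $(W,Z)$. So every $y\in Y$ has a $(j+1)$-entry into $W$, and $Y\subseteq\cl(W)$. Let $B$ be a component of $W'\setminus Y$ containing a vertex outside $\cl(W)$. As $W'$ is connected, some $y\in Y$ has a neighbor in $B$. This contradicts $(*)$ with $A=W$ and $X=\cl(W)$.

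Now choose anticomplete connected sets $A$ and $B$ with $W\subseteq A\subseteq\cl(W)$ and $W'\subseteq B\subseteq\cl(W')$, with $A\cup B$ maximal. If $A\ne\cl(W)$, then some $y\in U\setminus A$ has a $(j+1)$-entry into $A$. Since $B\not\subseteq\cl(W)$, fact $(*)$ allows us to add $y$ to $A$, a contradiction. So $A=\cl(W)$. Since $A\not\subseteq\cl(W')$, the same argument gives $B=\cl(W')$.
\end{proof}

\begin{lemma}\label{lem:peel}
Suppose that every set $X$ with $\mu(X)>a_{j+1}$ contains a heavy $j$-block. Then there is a $(j+1)$-block $(U,Z_U)$ such that $Z_U\neq\emptyset$ and $U\setminus Z_U$ is closed.
\end{lemma}

\begin{proof}
List the sets $\cl(W)$ different from $U$, where $(W,Z)$ ranges over the heavy $j$-blocks in $U$, in order of nonincreasing size. Keep a set if it is anticomplete to all the sets kept before it. The union $D$ of the kept sets is closed, and $D\ne U$ because $U$ is connected. Put $Z_U=U\setminus D$.

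Suppose that a closed set $X\ne U$ has $\mu(X\cap Z_U)>a_{j+1}$. Then $X\cap Z_U$ contains a heavy $j$-block $(W,Z)$. The set $\cl(W)\subseteq X$ is on the list, and it was not kept because $W\cap D=\emptyset$. So it fails to be anticomplete to some kept set $\cl(W')$ with $|\cl(W')|\ge|\cl(W)|$. As $W\cap\cl(W')=\emptyset$, Lemma~\ref{lem:laminar} gives $W'\subseteq\cl(W)$. Hence $\cl(W')\subseteq\cl(W)\setminus W$, contradicting the inequality between the sizes.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $j\ge1$ and $s\ge0$. If every $j$-block in a set $X$ has weight at most $s$, then $\mu(X)\le j(s+a_j)$. In particular, every set $X$ with $\mu(X)>a_{j+1}$ contains a heavy $j$-block.
\end{lemma}

\begin{proof}
The second statement is the case $s=3a_j$ of the first. We use induction on $j$. For $j=1$, each component $U$ of $X$ gives a $1$-block $(U,U)$, so $\mu(X)\le s$.

Assume the lemma for $j$, and suppose that every $(j+1)$-block in $X$ has weight at most $s$. Put $X_0=X$. While $X_i\neq\emptyset$, apply Lemma~\ref{lem:peel} to each component $U$ of $X_i$. Let the \emph{layer} $L_i$ be the union of the sets $Z_U$, and put $X_{i+1}=X_i\setminus L_i$. The layers partition $X$, each has $\mu(L_i)\le s$, and each $X_i$ is $(j+1)$-closed in $X$.

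Let $S$ be the set of vertices of $X$ with no negative neighbor in an earlier layer. Every negative edge in $S$ lies within a layer, so $\mu(S)\le s$. We claim that every $j$-block $(W,Z)$ in $X\setminus S$ has weight at most $s+a_j+a_{j+1}$. The induction hypothesis then gives, as required,
\[
\mu(X)\le s+j(s+2a_j+a_{j+1})\le(j+1)(s+a_{j+1}).
\]

Suppose the claim fails for $(W,Z)$. Let $L_i$ be the first layer meeting $W$, and put $Y=W\cap L_i$. Partition $W\setminus Y\subseteq X_{i+1}$ into the set $A$ of vertices with a neighbor in $Y$ and the set $B$ of the others. A $j$-entry from $W\setminus B$ into $B$ would start in $A$, and would extend to a $(j+1)$-entry from $Y$ into $X_{i+1}$. So $B$ is a proper $j$-closed subset of $W$, and $\mu(Z\cap B)\le a_j$. Since $\mu(Y)\le s$, we get $\mu(Z\cap A)>a_{j+1}$. Thus $Z\cap A$ contains a heavy $j$-block $(W',Z')$.

Choose $u\in Y$ with a neighbor in $W'$. As $W'\subseteq X_{i+1}$, the vertex $u$ is shallow on $(W',Z')$. Since $u\notin S$, it has a negative neighbor $v\in X\setminus X_i$. As $W\subseteq X_i$, the vertex $v$ is shallow on $(W,Z)$. Now $Z'\subseteq Z$, so Lemma~\ref{lem:shallow} gives
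\[
\mu(Z')\le\mu(Z'\setminus N(u))+\mu(Z\setminus N(v))+\mu(N(u)\cap N(v))\le 3a_j .
\]
This contradicts the heaviness of $(W',Z')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $j=k-2$, and suppose that $\mu(\hG)>a_{k-1}$. By Lemma~\ref{lem:blocks} there is a heavy $j$-block $(W,Z)$. Let $u\in W$. The set $W\setminus N[u]$ is $j$-closed in $W$, because a $j$-entry into it would extend through $u$ to an induced $P_k$. So $\mu(Z\setminus N[u])\le a_j$. As $u$ has no neighbor in this set and $a_j\ge1$, also $\mu(Z\setminus N(u))\le a_j$. Applying this to both ends of a negative edge in $Z$ gives $\mu(Z)\le2a_j+c\le3a_j$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:matching}
Let $k\ge3$, $t\ge2$ and $m\ge1$. If $\hG$ is $P_k$-free and has no clique of type $K_t$ or $mK_2$, then
\[
\chi_b(\hG)\le\mu(\hG)\le\bigl(3\cdot4^{k-2}(k-2)!\bigr)^{t+m-3}.
\]
\end{theorem}

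\begin{proof}
We use induction on $t+m$. If $t=2$ or $m=1$, there is no negative edge. Otherwise let $uv$ be a negative edge. The set $N(u)\cap N(v)$ is covered by the negative neighbors of $u$, the negative neighbors of $v$, and the common positive neighbors of $u$ and $v$. The first two sets have no clique of type $K_{t-1}$, and the third has no clique of type $(m-1)K_2$. So Theorem~\ref{thm:local} applies with $c=3\bigl(3\cdot4^{k-2}(k-2)!\bigr)^{t+m-4}$.
\end{proof}

\section{The exceptional linear forests}

\subsection{Edgeless forests, $K_2+K_1$ and $P_3+K_1$}

\begin{proposition}\label{prop:stars}
For all $s$, $t$ and every star forest $T$, the function $\mu$ is bounded on the $sK_1$-free signed graphs with no clique of type $K_t$ or $T$.
\end{proposition}

\begin{proof}
We may assume that $T=mK_{1,r}$. We use induction on $s+t+m$; the cases $s=1$ and $t=1$ are trivial. If no clique has type $K_{1,r}$, then Ramsey's theorem for three colors bounds the maximum degree of $\hG^-$. This covers $m=1$.

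Otherwise fix a clique $Q$ of type $K_{1,r}$. The non-neighbors of a vertex of $Q$ induce an $(s-1)K_1$-free graph, and its negative neighbors contain no clique of type $K_{t-1}$. The common positive neighbors of $Q$ contain no clique of type $(m-1)K_{1,r}$. These $2r+3$ sets cover $V(G)\setminus Q$, and the induction hypothesis applies to each.
\end{proof}

\begin{proposition}\label{prop:join}
For all $d$, $t$ and every linear forest $T$, the function $\mu$ is bounded on the signed graphs that have no clique of type $K_t$ or $T$ and whose vertex set can be partitioned into pairwise complete sets $V_i$ with $\mu(V_i)\le d$.
\end{proposition}

\begin{proof}
Splitting $V(G)$ into $d$ parts, we may assume that $d=1$. The sets $V_i$ then form a proper coloring of $\hG^-$. Scott and Seymour \cite{SS} proved that, for all $t$ and $p$, every proper coloring of a $K_t$-free graph of sufficiently large chromatic number has an induced $P_p$ whose vertices have distinct colors. Such a path of $\hG^-$ is a clique of $G$, and for large $p$ it contains a clique of type $T$.
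\end{proof}

\begin{corollary}\label{cor:paw}
Let $T$ be a forest whose components have at most three vertices. For every $t$, the function $\mu$ is bounded on the $(P_3+K_1)$-free signed graphs with no clique of type $K_t$ or $T$.
\end{corollary}

\begin{proof}
The complement of $P_3+K_1$ is the paw. Each component of a paw-free graph is triangle-free or complete multipartite \cite{Olariu}. So $V(G)$ splits into pairwise complete sets $V_i$, each inducing a $3K_1$-free graph or a disjoint union of cliques. Proposition~\ref{prop:stars} bounds $\mu$ on every component of every $V_i$, and Proposition~\ref{prop:join} completes the proof.
\end{proof}

\subsection{The path $P_4$}

For $n\ge1$, let $B_n$ be obtained from $P_4+K_2$ by fixing a class $U$ of a bipartition and adding $n$ vertices, each with neighborhood $U$. Then $B_n$ contains an induced $P_5$. By \eqref{eq:P6},
\begin{equation}\label{eq:Bn}
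PC(B_n)\simeq PC(P_6+nK_1).
\end{equation}

A $P_4$-free graph with at least two vertices splits into two nonempty sets that are complete or anticomplete \cite{Seinsche}. Iterating this gives a rooted binary tree whose leaves are the vertices of $G$. Let $V_x$ be the set of leaves below the node $x$. Draw the tree in the plane, and write $u\prec v$ if $u$ and $v$ are adjacent and $u$ is to the left of $v$.

If three leaves $u,v,w$ occur in this order, the lowest common ancestor of $u,w$ is that of $u,v$ or that of $v,w$. Hence $\prec$ is a partial order, and its chains are the cliques of $G$. We write $A\prec B$ if $a\prec b$ for all $a\in A$ and $b\in B$. A vertex $u\notin V_x$ with a neighbor in $V_x$ satisfies $u\prec V_x$ or $V_x\prec u$.

\begin{proposition}\label{prop:cograph}
For all $\omega$ and $n$, the function $\mu$ is bounded on the $P_4$-free signed graphs with no clique of type $K_{\omega+1}$, $P_6$ or $B_n$.
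\end{proposition}

\begin{proof}
We use induction on $\omega$; the case $\omega=1$ is trivial. Let $d\ge1$ be a bound for $\omega-1$, and put $R=\hG^-$. Call a clique of type $K_\omega$ \emph{full}. A set with no full clique has $\mu\le d$. In particular, this holds for the negative neighborhood of any vertex.

A \emph{tail} is a pair $(a,C)$ with $a\notin C$ such that
\begin{itemize}
\item $\{a\}\cup C$ is a chain with at most $2\omega+1$ vertices,
\item $R[C]$ is connected and $C$ contains a full clique, and
\item $a$ has a negative neighbor in $C$.
\end{itemize}

\begin{claim}\label{cl:grading}
Let $g\colon X\to\mathbb Z$ satisfy $\mu(g^{-1}(i))\le h$ for all $i$. If no tail $(a,C)$ in $X$ has $g(a)<\min g(C)$, then $\mu(X)\le h+4d$.
\end{claim}

\emph{Proof of the claim.} Let $S\subseteq X$ be a chain with at most $2\omega+1$ vertices and with $R[S]$ connected. Then every full clique $K\subseteq S$ has $\min g(K)=\min g(S)$. Otherwise, delete from $S$ the vertices that minimize $g$. The component of $R$ on the remaining vertices that contains $K$ would form a forbidden tail with one of the deleted vertices.

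Let $X'$ consist of the vertices that are the top of some full clique in $X$ and the bottom of some full clique in $X$. Let $X''$ consist of the $w\in X'$ with a negative neighbor $u\in X'$ such that $w\prec u$. Then $\mu(X\setminus X')\le2d$ and $\mu(X'\setminus X'')\le1$. For $v\in X''$, choose a full clique $K_v\subseteq X$ with top $v$ for which $e(v)=\min g(K_v)$ is as large as possible.

Let $vw$ be a negative edge in $X''$ with $v\prec w$. Take a negative neighbor $u\in X'$ of $w$ with $w\prec u$, and a full clique $K\subseteq X$ with bottom $u$. The first paragraph, applied to $K_v\cup\{w\}\cup K$ and to $K_w\cup K$, gives $e(v)=\min g(K)=e(w)$.

So $e$ takes a constant value $\theta$ on each component $D$ of $R[X'']$, and $g\ge\theta$ on $D$. The vertices of $D$ with $g>\theta$ contain no full clique, as its top would have $e>\theta$. Thus $\mu(D)\le h+d$, and $\mu(X)\le h+3d+1\le h+4d$. \hfill$\diamond$

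\medskip
Choose $q$ so that every coloring of the pairs from $\{1,\dots,q\}$ with $2^{2\omega+1}$ colors has a monochromatic set of size $\max(n+3,\omega+1)$. Put $s=q(2\omega+1)d$. Call a set $W$ \emph{robust} if, for every nonempty $Y\subseteq W$ with $\mu(Y)\le s$, there is a tail $(a,C)$ with $a\in Y$ and $C\subseteq W\setminus Y$. Unions of robust sets are robust, so every set $X$ has a largest robust subset $X^*$, possibly empty. It has two further properties.
\begin{enumerate}[(R1)]
\item $\mu(X\setminus X^*)\le s+4d$. To see this, repeatedly delete from $X$ a set $Y$ witnessing that the current set is not robust. What remains lies in $X^*$. Apply Claim~\ref{cl:grading} to the deleted vertices, with $g$ the time of deletion.
\item If $(a,C)$ is a tail with $a\in X$ and $C\subseteq X^*$, then $a\in X^*$, since $X^*\cup\{a\}$ is robust.
\end{enumerate}

Let $X^\uparrow$ be the set of $u\in X$ that have a negative neighbor in some robust set $W\subseteq X$ with $u\prec W$. Define $X^\downarrow$ in the same way with $W\prec u$.

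\begin{claim}\label{cl:attach}
For every set $X$, we have $\mu(X\setminus(X^\uparrow\cup X^\downarrow))\le3s+16d$.
\end{claim}

\emph{Proof of the claim.} Passing to $X\setminus(X^\uparrow\cup X^\downarrow)$, we may assume that $X^\uparrow=X^\downarrow=\emptyset$. For each node $x$, put $W_x=(X\cap V_x)^*$. These sets grow towards the root. By our assumption, every negative neighbor in $X$ of a vertex of $W_x$ lies in $V_x$.

For $v\in X^*$, let $\lambda(v)$ be the deepest node $x$ with $v\in W_x$, and let $g(v)$ be its depth. If $uv$ is a negative edge in $X^*$, then $u\in V_{\lambda(v)}$, so one of $\lambda(u),\lambda(v)$ is an ancestor of the other. (Each node counts as its own ancestor.) In particular, $g(u)=g(v)$ implies $\lambda(u)=\lambda(v)$. Singletons are not robust, so no $\lambda(v)$ is a leaf. Applying (R1) to the two children of $x$ gives $\mu(\lambda^{-1}(x))\le2(s+4d)$. The same bound therefore holds for each set $g^{-1}(i)$.

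Suppose that a tail $(a,C)$ in $X^*$ has $g(a)<\min g(C)$. Let $x$ be a node of least depth in $\lambda(C)$. Since $R[C]$ is connected, $x$ is an ancestor of every node of $\lambda(C)$, so $C\subseteq W_x$. Then $a\in V_x$, and (R2) gives $a\in W_x$. This contradicts $g(a)<\min g(C)$. By Claim~\ref{cl:grading}, $\mu(X^*)\le2s+12d$, and (R1) finishes the proof. \hfill$\diamond$

\medskip
Suppose now that $\mu(\hG)$ is sufficiently large. By Claim~\ref{cl:attach} there are nonempty sets $X_0\supseteq\dots\supseteq X_{2q}$ with $X_{i+1}\in\{X_i^\uparrow,X_i^\downarrow\}$ for each $i$. At least $q$ of these steps use the same arrow. Reversing $\prec$ if necessary, we obtain nonempty sets $Z_0,\dots,Z_q$ with $Z_{i-1}\subseteq Z_i^\uparrow$ for $1\le i\le q$.

We build chains $Q_i\subseteq Z_i$ with $R[Q_i]$ connected, starting from a single vertex $Q_0\subseteq Z_0$. The top of $Q_{i-1}$ has a negative neighbor in a robust set $W\subseteq Z_i$ lying above it, so $Q_{i-1}\prec W$. Let $Y$ be the set of vertices of $W$ with a negative neighbor in $Q_{i-1}$. Then $Y\ne\emptyset$ and $\mu(Y)\le|Q_{i-1}|\,d\le s$. Take a tail $(a_i,C_i)$ with $a_i\in Y$ and $C_i\subseteq W\setminus Y$, and put $Q_i=Q_{i-1}\cup\{a_i\}\cup C_i$.

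For the rest of the proof, adjacency, connectivity and entries refer to $R[Q_q]$. This graph has no induced $K_{\omega+1}$, $P_6$ or $B_n$, and in it $C_i$ is anticomplete to $Q_{i-1}$. No vertex is complete to a full clique. Hence, if a connected set contains a full clique, every outside vertex with a neighbor in that set has a $2$-entry into it. In particular $a_i$ has a $2$-entry into $C_i$. As there is no induced $P_6$, it follows that
\begin{equation}\label{eq:noentry}
a_i\text{ has no $3$-entry into }Q_{i-1}.
\end{equation}

Next, $a_i$ has a neighbor in $C_j$ whenever $j<i$. Otherwise, let $D$ be the component containing $C_j$ of the non-neighbors of $a_i$ in $Q_{i-1}$. Some neighbor of $a_i$ in $Q_{i-1}$ has a neighbor in $D$, and hence a $2$-entry into $D$. This contradicts \eqref{eq:noentry}. So $a_i$ has a $2$-entry into $C_j$.

Number the vertices of each $\{a_j\}\cup C_j$, with $a_j$ first. Color the pair $j<i$ by the set of numbers of the neighbors of $a_i$ in $\{a_j\}\cup C_j$. Pass to a monochromatic set of $\max(n+3,\omega+1)$ indices, and rename them $1,2,\dots$ in increasing order. The vertices $a_i$ are now pairwise nonadjacent, since there is no $K_{\omega+1}$. For each $j$, all $a_i$ with $i>j$ have the same neighbors in $C_j$.

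Take $2$-entries $a_4x_1y_1$ into $C_1$ and $a_4x_3y_3$ into $C_3$, and a neighbor $x_2\in C_2$ of $a_2$. Then $y_1x_1a_2x_2$ is an induced path, anticomplete to the edge $x_3y_3$. Also $a_4$ is adjacent to $x_2$, as otherwise $a_4x_1a_2x_2$ contradicts \eqref{eq:noentry}. Among these six vertices, each of $a_4,\dots,a_{n+3}$ is therefore adjacent to exactly $x_1,x_2,x_3$. This is an induced $B_n$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:P4}
If $T$ is a linear forest with no induced $P_7$ or $P_6+K_2$, then $\{\NK t,PC(T),P_4\}$ is a GS set for every $t$.
\end{theorem}

\begin{proof}
Fix $n\ge1$. Call a clique an \emph{$m$-pack} if its type is a disjoint union of $m$ graphs, each $P_6$ or $B_n$. We first show, by induction on $t+m$, that $\mu$ is bounded on the $P_4$-free signed graphs with no $m$-pack and no clique of type $K_t$. The case $t\le2$ is trivial, and the case $m=1$ is Proposition~\ref{prop:cograph}. Otherwise let $d$ be a bound for the pairs $(t-1,m)$, $(t,m-1)$ and $(t,1)$.

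A $1$-pack $Q$ has at most $n+6$ vertices. Its common neighbors are covered by the negative neighborhoods of these vertices and by the set of common positive neighbors, which has no $(m-1)$-pack. So the common neighborhood of $Q$ has $\mu\le h$, where $h=(n+7)d$.

The set of vertices $v$ with $\mu(\{w:v\prec w\})>h$ therefore contains no $1$-pack, as we see by considering the top of such a pack. So this set has $\mu\le d$. The same holds with $\prec$ reversed. Every remaining vertex $v$ has $\mu(N(v))\le2h$, and Theorem~\ref{thm:local} with $k=4$ bounds $\mu$ on these vertices. This completes the induction.

Now either all components of $T$ have at most five vertices, or $T$ is $P_6$ together with isolated vertices. Take $m=n=|V(T)|$, and consider an $m$-pack. In the first case its type contains an induced $mP_5$, and hence $T$. In the second case, either its type is $mP_6$, which contains $T$, or it contains a clique of type $B_n$ and we use \eqref{eq:Bn}. So every $m$-pack contains a switching of $PC(T)$, and the theorem follows.
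\end{proof}

\section{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} A signed graph that excludes $\NK t$ has no clique of type $K_t$, and one that excludes $PC(T)$ has no clique of type $T$.

In case (i), Ramsey's theorem bounds the clique number of $G$, and Theorem~\ref{thm:GS} bounds $\chi(G)\ge\chi_b(\hG)$. Every linear forest is an induced subgraph of a path. So Theorem~\ref{thm:matching} gives row 6. It also gives case (ii), because a clique of type $2K_2$ is a switching of $(K_4,-)$.

In row 1, $G$ is a disjoint union of cliques, and Theorem~\ref{thm:GS} applies to the negative subgraph of each. Row 2 is Proposition~\ref{prop:stars}. In row 3, $G$ is complete multipartite, and Proposition~\ref{prop:join} applies with $d=1$. Rows 4 and 5 are Corollary~\ref{cor:paw} and Theorem~\ref{thm:P4}.

\emph{Necessity.} Suppose that $\{\NK t,\hH,F\}$ is a GS set and that $\hH$ is not balanced. Then both $\hH$ and $\NK t$ contain $\NK3$. By Theorem~\ref{thm:old}, $F$ has no induced $K_{1,3}$, so it is linear. If $t\le4$ we have (ii), so assume $t\ge5$.

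Consider any family of $F$-free signed graphs with triangle-free negative subgraphs and unbounded $\mu$. It avoids $\NK t$, so one of its members has a clique whose type $J$ satisfies $\hH\simeq PC(J)$. We choose the family according to the row of $F$.
\begin{itemize}
\item For row 1, take the positive completions of graphs of girth greater than $|V(H)|$, using Theorem~\ref{thm:girth}.
\item For rows 2, 3 and 6, use Propositions~\ref{prop:dist}(a), \ref{prop:shift} and \ref{prop:dist}(b) respectively.
\item For row 4, both Proposition~\ref{prop:dist}(a) and Proposition~\ref{prop:shift} apply. Conclude with Lemma~\ref{lem:switch}(a).
\item For row 5, Proposition~\ref{prop:shift} gives $\hH\simeq PC(L)$ with $L$ a linear forest. By Proposition~\ref{prop:online}, some $L^U$ is bipartite and $P_6$-free. By Lemma~\ref{lem:switch}(b), $L$ has no induced $P_7$ or $P_6+K_2$.\qedhere
\end{itemize}
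\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} settles every triple made of the three kinds of signed graphs that a GS set must contain. Taking $t\le4$ and $\hH=\NK t$, it also determines all GS sets of order 2.

For the forests of row 6, the proof allows any number of signed complete graphs to be excluded, even infinitely many. By Theorem~\ref{thm:matching} and Proposition~\ref{prop:dist}(b), excluding them together with $F$ bounds $\chi_b$ if and only if, up to switching, they include a negative clique and the positive completion of a graph of maximum degree at most $1$.

We have not classified all GS sets of order 3. When $t\in\{3,4\}$, the negative clique plays two of the three roles, so the third member need not be complete. The sets that remain undecided are of the form $\{\NK t,F,\hH\}$, where $t\in\{3,4\}$, $F$ is a forest that is not linear, and $\hH$ is neither complete nor a linear forest. We also do not know whether the factor $4^{k-2}(k-2)!$ in Theorem~\ref{thm:local} can be replaced by a polynomial in $k$.

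\end{document}
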